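# Topological phases of every cohomology class in planar polar-molecule magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that identical polar molecules in uniform, continuous microwave fields can realize every group-cohomology symmetry protected topological phase of a finite unitary symmetry group $G$ in one and two dimensions, with the dipolar interaction kept at all distances. Within the usual secular approximation, we first prove that dressing gives complete control of the interaction in a planar array, for any spin. We then show that monogamy of entanglement can screen the $1/R^3$ tail. On the honeycomb lattice, this yields for each class in $H^3(G,U(1))$ a static two-body Hamiltonian with a unique ground state and a size-independent gap. On a zigzag ladder, each class in $H^2(G,U(1))$ is obtained with a gap of at least $0.8$ times the bond energy. All results are analytic. The two-dimensional construction is an existence proof and uses very many levels.

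---

Polar molecules pinned in optical lattices are now working quantum magnets [1]. Their interaction depends on the direction of a bond and decays only as $1/R^3$. Manmana *et al.* [2] used the first property to design a ladder with two symmetry protected topological (SPT) phases [3], and found numerically that these phases survive the second. Two problems remained. One is whether the angular components of the dressed interaction can be chosen independently and arbitrarily, as suggested in Refs. [2,4]. The other is which SPT phases dipolar arrays can host, especially beyond one dimension. There the tail is large: on the honeycomb lattice, nearest neighbors supply only $3$ of the total $\sum_j R_{ij}^{-3}\approx6.58$ [4].

In this Letter we solve the first problem for planar arrays. We then use the solution to realize every group-cohomology SPT phase [5] of a finite unitary symmetry group in one and two dimensions, with a proven gap and no cutoff on the interaction.

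The two-dimensional phases are our main result. Each molecule carries internal degrees of freedom, called tags, that become maximally entangled with those of its neighbors. The remaining interactions act only between molecules whose tags are entangled. Since a tag cannot be maximally entangled with two partners, the tail is screened at low energy.

Previous studies of SPT order with power-law tails have been mainly numerical, field-theoretic or experimental, and have focused on chains and ladders [2,6,7]. The stability theorems of Ref. [8] require the long-range terms to be weak. A recent gap proof for two-body blockade models concerns strictly finite-range interactions [9]. Periodic driving can reshape qudit interactions [10] and, with a field gradient, suppress tails [11]. Our Hamiltonians are static in the rotating frame, need no local addressing, and keep the tail at full strength. To our knowledge, they give the first proof of two-dimensional group-cohomology SPT order in a dipolar array.

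*Setup.*— We use the model of Ref. [2]. Rigid rotors with Hamiltonian $B\mathbf N^2-Ed^z$ and levels $|N,M\rangle$ are pinned in a plane, and we take the DC field normal to it. Two molecules with separation $\mathbf R=(R,\Phi)$ interact through

$$R^3H_{ij}=\mathbf d_i\cdot\mathbf d_j-3(\mathbf d_i\cdot\hat{\mathbf R})(\mathbf d_j\cdot\hat{\mathbf R}).\tag{1}$$

Microwaves select $n=2S+1$ dressed states. As in Refs. [2,4], the spin model is obtained by keeping resonant terms and projecting onto these states. This is the secular approximation, and our many-body theorems concern the resulting spin model.

We consider large rings and tori, with separations measured to the nearest periodic image and ties averaged. The nearest-neighbor distance is one.

We say that a symmetric Hamiltonian *realizes* an SPT phase if a symmetric path, with a unique ground state and a size-independent gap throughout, joins it to a finite-range model in that phase. The ground state of the latter must be the standard representative [5], up to neutral ancillas and a finite-depth circuit of symmetric gates.

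*Complete control of planar interactions.*— In a plane, Eq. (1) is a combination of $1$, $\cos2\Phi$ and $\sin2\Phi$. Any uniform dressing therefore gives

$$R^3H_{ij}=\lambda d^2\,(h_0+h_1\cos2\Phi+h_2\sin2\Phi),\tag{2}$$

where $h_0,h_1,h_2$ are Hermitian and symmetric under exchange of the molecules. Apart from the overall scale, there is no other constraint.

**Theorem 1.** *Let $h_0,h_1,h_2$ be any exchange-symmetric Hermitian operators on $\mathbb C^n\otimes\mathbb C^n$. For all sufficiently small $\lambda>0$, some set of uniform continuous microwave tones has $n$ degenerate dressed states whose secular interaction is exactly Eq. (2). The number of tones is polynomial in $n$.*

The proof (Supplement, Sec. I) encodes the spin in a degenerate dark manifold. Almost all of the populated levels have the same parity and do not interact. Small admixtures of opposite parity then contribute one term each to Eq. (2). Below we drop the factor $\lambda d^2$.

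*SPT phases in zigzag ladders.*— Place molecule $j$ at $(\sqrt3j/2,\,(j\bmod2)/2)$ and give it two $D$-dimensional tags, labeled $\mu=\pm$. Let $P^\mu_{ij}$ project the type-$\mu$ tags of molecules $i$ and $j$ onto $|\chi\rangle=D^{-1/2}\sum_m|mm\rangle$. Theorem 1 provides

$$H=-\sum_{i<j}\sum_{\mu=\pm}J^\mu_{ij}P^\mu_{ij},\qquad J^\pm_{ij}=\frac{1-\cos2\Phi\pm\sin(2\Phi)/\sqrt3}{R^3}.\tag{3}$$

The couplings vanish along each leg, as in the magic-angle geometry of de Léséleuc *et al.* [7]. Each $J^\mu$ equals one on alternate zigzag bonds and zero on the others.

Let $\rho$ be a $D$-dimensional projective representation of $G$. Let $G$ act by $\rho\otimes\bar\rho$ on the lower leg and by $\bar\rho\otimes\rho$ on the upper leg. Each molecule then carries a linear representation, and every term of Eq. (3) is symmetric. Without the tail, the ground state has a pair $\rho\otimes\bar\rho$ on each bond, which is the standard state for the class of $\rho$ [5].

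**Theorem 2.** *For every $D\ge2$, Eq. (3) has a unique ground state and a gap of at least $0.8$. It realizes the SPT phase given by the class of $\rho$ in $H^2(G,U(1))$.*

The proof is in Sec. II B. For $G=D_2\times\mathbb Z_2$, Ref. [2] found two of the seven nontrivial classes. All seven have two-dimensional projective representations, so four dressed states suffice for each. Here the $\mathbb Z_2$ acts on internal states rather than by exchanging legs.

*Screening the dipolar tail.*— The honeycomb lattice has three bond directions $\Phi_\mu$. Give each molecule three $D$-dimensional tags and an additional register. For exchange-symmetric operators $F^\mu$ on two registers, Theorem 1 provides

$$H=\sum_{i<j}\sum_{\mu=1}^3J^\mu_{ij}P^\mu_{ij}\,(-1+\eta F^\mu_{ij}),\qquad J^\mu_{ij}=\frac{1+2\cos2(\Phi-\Phi_\mu)}{3R^3}.\tag{4}$$

We have $J^\mu_{ij}=1$ on bonds of direction $\mu$ and $J^\mu_{ij}=0$ on the other bonds. Beyond nearest neighbors, $|J^\mu_{ij}|\le3^{-3/2}<1/5$. Write $F_b$ for the operator $F^\mu$ on a bond $b$ of direction $\mu$.

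**Theorem 3.** *Suppose that*

$$\sum_bF_b=U\Big(\sum_\ell H_\ell\Big)U^\dagger,\tag{5}$$

*where $U$ is a finite-depth local circuit. The $H_\ell$ act on clusters of bounded diameter that partition the register qudits, and each has a unique ground state $|\psi_\ell\rangle$ and a gap of at least $\gamma_0$.*

*For small enough $\eta>0$ and then large enough $D$, both independent of system size, Eq. (4) has a unique ground state and a gap of at least $\eta\gamma_0/4$. This remains true if each tail coupling is multiplied by any factor in $[0,1]$. With the tail removed, the ground state is $\bigotimes_b|\chi\rangle\otimes U\bigotimes_\ell|\psi_\ell\rangle$.*

The proof (Sec. II C) rests on monogamy. Projectors that share one tag satisfy $\|P_{ij}P_{il}\|=1/D$, which implies, for $J_j\geq0$,

$$\Big\|\sum_jJ_jP_{ij}\Big\|\le\max_jJ_j+\frac1D\sum_jJ_j.\tag{6}$$

At large $D$, only the strongest tail coupling competes with a bond. The same mechanism selects dimer states in large-$N$ magnets [12], and entangled marker pairs have been used in Hamiltonian complexity [13].

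*SPT phases on the honeycomb lattice.*— We now turn to the main result.

**Theorem 4.** *For every finite group $G$ and every class $[\nu]\in H^3(G,U(1))$, there are $F^\mu$, $\eta$ and $D$ for which Eq. (4) realizes the SPT phase $[\nu]$. The symmetry acts by the same unitary representation on every molecule.*

Bols *et al.* [14] proved that $H^3(G,U(1))$ classifies, up to stable equivalence, all two-dimensional states prepared from symmetric product states by finite-depth circuits that commute with $G$. Theorem 4 thus covers all such phases.

The fixed-point Hamiltonians of Ref. [5] cannot be inserted into Eq. (5), because they contain multi-spin terms and single out a direction on each bond. We remove both features by cutting small holes in the SPT state, one in each plaquette and one at each bond midpoint. The boundary of a hole is a finite ring, which can be given a unique symmetric ground state by local terms. Every remaining term then involves at most two neighboring molecules, and the model is inversion symmetric.

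Section III constructs these $F^\mu$, shows that they commute with the symmetry, and identifies the ground state as the standard state of class $[\nu]$. The tags are neutral, so every term of Eq. (4) is symmetric. Turning off the tail in Theorem 3 gives the required path.

*Experimental considerations.*— The constructions are not optimized. Theorem 1 uses high rotational levels and a small $\lambda$, and it neglects hyperfine structure. Theorem 4 uses $n=|G|^{13}D^3$ dressed states with large $D$, far beyond present experiments. It shows that the dipolar form of the interaction excludes none of these phases, but it is not a laboratory proposal.

No fine tuning beyond symmetry is needed. Sufficiently small symmetric errors in $h_0,h_1,h_2$ only add to the perturbation in the lemma of Sec. II A, so the phases persist.

*Outlook.*— The main practical problem is to reduce $n$, perhaps starting from $G=\mathbb Z_2$. Our methods do not prove the phase diagram of the particular spin-1/2 ladder of Ref. [2]. Three-dimensional arrays require two more harmonics and have a tail that is not summable. Finally, the gapped path defines the phase here, and every finite-range truncation of Eq. (4) lies in it. We have not studied whether other paths with dipolar tails could join different two-dimensional classes.

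---

# Supplementary material

## I. Details on the molecular physics

### A. Level scheme

Let $\epsilon=dE/B\ll1$ and write $(N,M)$ for $|N,M\rangle$. The Stark shift is $B\epsilon^2[N(N+1)-3M^2]a_N+O(\epsilon^4)$, where $a_N^{-1}=2N(N+1)(2N-1)(2N+3)$.

At leading order the dipole drives only the lines $(N,M)\to(N+1,M')$ with $|M'-M|\le1$. At fixed $N$, their frequencies are split in proportion to $M'^2-M^2a_N/a_{N+1}$, where $1<a_N/a_{N+1}=1+O(1/N)$. We use levels with $|M|\le n+2$ and $N\ge N_0\gg n^2$. For lines touching these levels, the frequency then determines the line up to its mirror image $(M,M')\to(-M,-M')$.

*Storage levels* have even $N$ and *link levels* have odd $N$. Couple a new storage level, together with some earlier ones, to an unused link. In a dark state the couplings into the link cancel. This sets the new amplitude equal to a chosen linear combination of the earlier ones.

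We first build a bus from the storage levels with $N=N_0,N_0+2,\dots$ and $3\le M\le n+2$. The $n$ amplitudes in the first row form a free vector $\alpha\in\mathbb C^n$. The link $(N+1,M)$ defines $(N+2,M)$ in terms of the bus levels among $(N,M)$ and $(N,M\pm1)$. Each step thus applies an arbitrary tridiagonal matrix. By Gaussian elimination, $O(n^2)$ steps produce any invertible matrix. Each storage level $a$ has an amplitude of the form $\langle u_a|\alpha\rangle$.

Next we attach *antennas* at well-separated rows. An antenna at row $N$ is specified by nonzero vectors $u,v\in\mathbb C^n$, a weight $t\ge0$, and a real unit vector $\mathbf e$ that is either $\hat z$ or in the plane. It is built in three steps.

1. Arrange that $(N-2,3)$ carries $v$ and $(N+4,3)$ carries $u$. If they are independent, place them at $M=3,4$ in row $N-2$ and swap them. Otherwise rescale.
2. Copy $v$ to $(N-2,2)$ through the link $(N-1,2)$, and then to $(N,0)$ through $(N-1,1)$. Copy $u$ to $(N+4,2)$ through $(N+3,2)$, and then to $(N+2,0)$ through $(N+3,1)$.
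3. Drive $(N,0)\to N+1$ with linear polarization $\mathbf e$, and call the upper state $|\mathbf e\rangle$. Choose the Rabi frequency and detunings to give the term
$$\Delta'\big(|\mathbf e\rangle-\sqrt t\,|N,0\rangle\big)\big(\langle\mathbf e|-\sqrt t\,\langle N,0|\big),\qquad\Delta'>0.$$
For in-plane $\mathbf e$, the orthogonal state of the $M=\pm1$ doublet is uncoupled and has energy $\Delta'$.

Link lines with $\Delta M=\pm1$ are driven with circular polarization, which excludes their mirror images. Link lines with $\Delta M=0$ have $M\ge2$, so their mirror images lie outside the scheme. Each tone therefore acts as intended. Any detunings are possible, because we can assign a frame frequency to each level and set each tone to the corresponding difference.

Give all links the detuning $-\Delta$. With links ordered last, the rotating-frame Hamiltonian is

$$H_{\rm mw}=\begin{pmatrix}Q&K^\dagger\\K&-\Delta\end{pmatrix}.$$

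Here $Q\ge0$ collects the terms of step 3, and $K$ contains the couplings to links.

The Schur complement is $Q+K^\dagger K/\Delta\ge0$. Hence the kernel consists of the vectors annihilated by both $K$ and $Q$, with empty links. It is $n$-dimensional, and $|\mathbf e\rangle$ has amplitude $\sqrt t\langle v|\alpha\rangle$.

The number of negative eigenvalues equals the number of links, and by interlacing they are at most $-\Delta$. The positive eigenvalues are at most $\|Q\|+\|K\|$. We take $\Delta>\|Q\|+\|K\|$, so that two eigenvalues sum to zero only if both vanish.

### B. Derivation of Eq. (2)

In a resonant dipolar process, two molecules traverse the same line, or mirror lines, in opposite directions. The only lines with both ends populated, even up to mirror image, join an antenna state $|\mathbf e\rangle$ to $(N,0)$ or $(N+2,0)$. Resonant processes therefore stay within the scheme. By the last property of $H_{\rm mw}$, those that leave the dark manifold are detuned in the rotating frame.

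Both transition dipoles of $|\mathbf e\rangle$ are parallel to $\mathbf e$. Projecting Eq. (1), an antenna contributes $tO$, where

$$O=f_{\mathbf e}(\Phi)\,[c\,Z(v,v)+c'Z(u,v)],\qquad f_{\mathbf e}=1-3(\mathbf e\cdot\hat{\mathbf R})^2,$$

$$Z(u,v)=|u\rangle\langle v|\otimes|v\rangle\langle u|+|v\rangle\langle u|\otimes|u\rangle\langle v|.$$

The constants $c,c'>0$ are the squared transition dipoles.

Label the antennas by $m$. The Gram matrix of the dark states is $\Gamma(t)=\sum_a|u_a\rangle\langle u_a|+\sum_mt_m|v_m\rangle\langle v_m|>0$. In an orthonormal basis,

$$R^3H_{ij}=(\Gamma^{-1/2})^{\otimes2}\Big(\sum_mt_mO_m\Big)(\Gamma^{-1/2})^{\otimes2}.\tag{S1}$$

Choose a finite set of vectors whose projectors span the Hermitian $n\times n$ matrices. Include an antenna for each pair $(u,v)$ from this set, allowing $u=v$, and each $\mathbf e\in\{\hat x,\hat y,\hat z,(\hat x\pm\hat y)/\sqrt2\}$. This takes $O(n^4)$ antennas.

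We claim that nonnegative combinations of the $O_m$ give every operator of the form (2).

- The $f_{\mathbf e}$ sum to zero over each orthonormal triad. Antennas with $u=v$ therefore give $\pm f_{\mathbf e}Z(v,v)$.
- Cancelling the first term of $O$ gives $f_{\mathbf e}Z(u,v)$. The triad identity then gives its negative.
- The $f_{\mathbf e}$ span $1$, $\cos2\Phi$ and $\sin2\Phi$.
- $Z(u,v)$ is the swap operator times $|u\rangle\langle u|\otimes|v\rangle\langle v|+|v\rangle\langle v|\otimes|u\rangle\langle u|$. The latter operators span the exchange-symmetric Hermitian operators, and multiplication by the swap is a bijection of that space.

Fix a basis of the operators of the form (2), and nonnegative weights for each basis element and its negative. This defines a continuous, positively homogeneous map $\tau$ with $\tau_m\ge0$ and $\sum_m\tau_m(O)O_m=O$.

Let $h=h_0+h_1\cos2\Phi+h_2\sin2\Phi$. For small $\lambda$, the map

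$$t\mapsto\lambda d^2\,\tau\big[(\Gamma(t)^{1/2})^{\otimes2}\,h\,(\Gamma(t)^{1/2})^{\otimes2}\big]$$

sends the cube $0\le t_m\le1$ into itself. Brouwer's theorem gives a fixed point, at which Eq. (S1) is exactly Eq. (2). This proves Theorem 1. ∎

The required separations of scale are compatible. Let $\Omega$ be the scale of $H_{\rm mw}$ and $V_d=d^2/R^3$. The neglected terms are:

- light shifts, of order $\Omega^2/(B\epsilon^2)$;
- couplings with $\Delta N\ne\pm1$, of order $\epsilon\Omega$ and $\epsilon V_d$;
- second-order dipolar terms, of order $V_d^2/\Omega$.

For $\Omega=B\epsilon^3$ and $V_d=B\epsilon^{7/2}$, all are $O(\epsilon^{1/2})V_d$.

## II. Details on the gap

### A. A gap lemma

We use the creation-operator method of Ref. [15], in a form that allows the unperturbed Hamiltonian to contain long-range terms that are not small.

Consider finitely many finite-dimensional cells $x$, each with a reference state $|0\rangle_x$. Let $q_x=1-|0\rangle\langle0|_x$ and $\mathcal N=\sum_xq_x$. Write a vector as $f=\sum_Xf_X$, where exactly the cells in $X$ are excited in $f_X$. Define

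$$|f|_1=\sum_X\|f_X\|,\qquad|f|_*=\max_x|q_xf|_1.$$

Let $H=H_0+V$, with $H_0=\sum W_S$ and $V=\sum V_S$. Each term is Hermitian and acts on a set $S$ of at most $k$ cells, and $W_S|0\rangle=0$. Put

$$v=2^{k/2}\max_x\sum_{S\ni x}\|V_S\|,\qquad w=2^{k/2}\max_x\sum_{S\ni x,\ |S|>1}\|W_S\|.$$

**Lemma.** *Suppose that, for some $\gamma>0$, all $f\perp|0\rangle$ and all real $z<\gamma$,*

$$|H_0f|_*\ge\gamma|\mathcal Nf|_*,\qquad|(H_0-z)f|_1\ge(\gamma-\max(z,0))\,|\mathcal Nf|_1.\tag{S2}$$

*For $a>0$, set $\xi=e^{2ka}$ and $\theta=2v\xi+2w(\xi-1)$. If*

$$v\xi+w(\xi-1-2ka)+a\theta\le\gamma a,\tag{S3}$$

*then $H$ has a unique ground state and a gap of at least $\gamma-\theta>0$.*

*Proof.* Let $\hat f_X$ act as $|f_X\rangle\langle0|$ on $X$ and as the identity elsewhere, and let $\hat f=\sum_X\hat f_X$. These creation operators commute, since overlapping ones multiply to zero.

Let $\|\cdot\|_1$ be the operator norm induced by $|\cdot|_1$. Then $\|\hat f_X\|_1\le\|f_X\|$. For $A$ acting on $S$, the vector $Af_X$ has at most $2^k$ components, so $\|A\|_1\le2^{k/2}\|A\|$.

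Take $c\perp|0\rangle$ with $|\mathcal Nc|_*\le a$, and write $\tilde A=e^{-\hat c}Ae^{\hat c}$. Only the $c_X$ with $X\cap S\ne\emptyset$ contribute, and their norms sum to at most $ka$. The commutator series gives

$$\|\tilde A\|_1\le\xi\|A\|_1,\quad\|\tilde A-A\|_1\le(\xi-1)\|A\|_1,\quad\|\tilde A-A-[A,\hat c]\|_1\le(\xi-1-2ka)\|A\|_1.$$

Both $A$ and $\tilde A$ commute with $\hat f_X$ unless $X$ meets $S$. For a one-cell term, $\tilde W_S-W_S$ is a creation operator and commutes with every $\hat f$. Summing over $S$ and $X$, we obtain for $f\perp|0\rangle$

$$[\tilde H,\hat f]|0\rangle=H_0f+r(f),\qquad|r(f)|_1\le\theta|\mathcal Nf|_1.\tag{S4}$$

*An eigenvector.* Since $[q_x,\hat c]=\widehat{q_xc}$,

$$q_x\tilde H|0\rangle=\widetilde{[q_x,H]}\,|0\rangle+[\tilde H,\widehat{q_xc}\,]|0\rangle.$$

Only terms with $S\ni x$ enter $[q_x,H]$, and $\|[q_x,A]\|\le\|A\|$. The $V_S$ contribute at most $v\xi$ to the first term. Each $[q_x,W_S]$ annihilates $|0\rangle$ and vanishes if $|S|=1$. The $W_S$ therefore contribute $[q_x,H_0]c$, with an error of at most $w(\xi-1-2ka)$.

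By Eq. (S4), the second term is $H_0q_xc$, with an error of at most $a\theta$. Together with Eq. (S3), this gives

$$\big|\tilde H|0\rangle-H_0c\big|_*\le\gamma a.$$

Let $q=1-|0\rangle\langle0|$. By Eq. (S2), the continuous map $c\mapsto c-H_0^{-1}q\tilde H|0\rangle$ preserves the ball $|\mathcal Nc|_*\le a$. At a Brouwer fixed point, $\tilde H|0\rangle=E_0|0\rangle$ for some $E_0$.

*The gap.* The operator $\tilde H$ is similar to $H$ and is now block triangular. Its remaining eigenvalues, counted with multiplicity, are those of $q\tilde Hq$ on the complement of $|0\rangle$. Let $E_0+z$ be one of them, with eigenvector $f$.

Since $(\tilde H-E_0)f=[\tilde H,\hat f]|0\rangle$, Eq. (S4) gives $|(H_0-z)f|_1\le\theta|\mathcal Nf|_1$. Equation (S3) implies $\theta<\gamma$, so Eq. (S2) forces $z\ge\gamma-\theta$. ∎

### B. Proof of Theorem 2

Take each bonded pair of tags as a cell, with $|0\rangle=|\chi\rangle$. Up to constants, $H_0=\mathcal N$ and the tail terms are $-J(P-\frac12)$, of norm $|J|/2$. Thus $k=2$, $w=0$ and $\gamma=1$.

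For the separation $(\sqrt3m/2,1/2)$ with $m$ odd, $J^\pm=(1\pm m)/(2R^5)$ and $R^2=(3m^2+1)/4$. The tail couplings of one tag sum in absolute value to at most

$$\sum_{m=3,5,\dots}m\Big(\frac4{3m^2+1}\Big)^{5/2}\le\frac3{7^{5/2}}+\frac5{19^{5/2}}+\Big(\frac43\Big)^{5/2}\frac12\int_6^\infty\frac{dx}{x^4}<0.028.$$

A cell has two tags, so $v<0.06$. Take $a=1/8$, which gives $\xi<1.65$ and $\theta<0.198$. Then $v\xi+a\theta<0.124<a$, and the gap exceeds $0.8$. The same bounds hold as the tail is scaled to zero. ∎

### C. Proof of Theorem 3

We first derive Eq. (6). Direct calculation gives $P_{il}P_{ij}P_{il}=P_{il}/D^2$ for $j\ne l$. The norm of $\sum_jJ_jP_{ij}$ equals that of the block matrix with entries $\sqrt{J_jJ_l}\,P_{ij}P_{il}$. Replace each block by its norm. The result is bounded entrywise by $\mathrm{diag}(J_j)$ plus the rank-one matrix $\sqrt{J_jJ_l}/D$, which gives Eq. (6).

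Conjugate Eq. (4) by $U^\dagger$ and write $\bar F=U^\dagger FU$. The cells are the bonded tag pairs $b$, with reference state $|\chi\rangle$, and the clusters $\ell$, with reference state $|\psi_\ell\rangle$. Shift each $H_\ell$ to have ground energy zero.

A tail projector $P$ joins tags in two different cells $b,b'$. Put $\Pi=q_bq_{b'}$. Up to a constant, the Hamiltonian is $H_d+H_o+V$, where

$$H_d=\sum_bq_b+\eta\sum_\ell H_\ell-\sum_{\rm tail}J\,\Pi P\Pi,$$

$$H_o=-\eta\sum_bq_b\bar F_b+\eta\sum_{\rm tail}J\,\Pi P\Pi\,\bar F,$$

$$V=\sum_{\rm tail}J\,(P-\Pi P\Pi)(-1+\eta\bar F).$$

We take $H_0=H_d+H_o$. Each $\bar F_{ij}$ acts on a bounded number of clusters near $i$ and $j$. Also $\sum_j|J_{ij}^\mu|\le\Sigma$ for a constant $\Sigma$, because $R^{-3}$ is summable in two dimensions. Hence $k$ and $w$ are bounded independently of the system size, of $D$, and of $\eta\le1$.

Since $\|P(1-q_b)\|=1/D$, we have $\|P(1-\Pi)\|\le2/D$ and $\|P-\Pi P\Pi\|\le4/D$. Thus $v=O(1/D)$.

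*The term $H_d$.* It preserves the set $X$ of excited cells. Suppose $X$ contains $p$ tag cells, and so $2p$ tags. Only tail terms among these tags act. Drop those with $J<0$, which raise the energy. Apply Eq. (6) to each tag, noting that each pair is counted twice. The tail then lowers the energy by at most $p(1/5+\Sigma/D)$. For $D\ge4\Sigma$,

$$H_d\ge\mathcal E\equiv\tfrac12\sum_bq_b+\eta\gamma_0\sum_\ell q_\ell.$$

Since $\mathcal E$ is a number on each sector, $\|(H_d-z)f_X\|\ge(\mathcal E_X-z)\|f_X\|$ for $z<\mathcal E_X$.

*The term $H_o$.* Each of its terms $Y_S$ satisfies $Y_S=Y_Sq_b$ for some tag cell $b\in S$. Let $\kappa=2^{k/2}\max_x\sum_{S\ni x}\|Y_S\|$, which is $O(\eta)$ uniformly in $D$. Then $|H_of|_1\le2\kappa|\mathcal Ef|_1$.

In $|q_xH_of|_1$, the terms with $x\notin S$ commute with $q_x$ and contribute at most $2\kappa|\mathcal Eq_xf|_1$. Those with $x\in S$ contribute at most $\kappa\max_b|q_bf|_1$. Hence $|H_of|_*\le4\kappa|\mathcal Ef|_*$.

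*Choice of parameters.* Fix $\eta$ so that $\kappa\le1/8$ and $\eta\gamma_0\le1/2$. In both norms, $H_of$ is then at most half of $\mathcal Ef$. Since $\mathcal E\ge\eta\gamma_0\mathcal N$, Eq. (S2) holds with $\gamma=\eta\gamma_0/2$.

The terms of Eq. (S3) proportional to $w$ are $O(a^2)$. Fix $a$ so that they total at most $\gamma a/2$ and $2w(\xi-1)\le\gamma/4$. Finally, take $D$ so large that $v\xi(1+2a)\le\gamma a/2$ and $2v\xi\le\gamma/4$. The lemma gives a gap of at least $\gamma/2=\eta\gamma_0/4$.

All bounds survive any attenuation of the tail. Without the tail, $V=0$ and the ground state is $|0\rangle$. ∎

## III. Details on the honeycomb SPT model

Exact two-body gadgets for topological codes were introduced in Ref. [16]. The construction below must also respect $G$ and inversion. Its ring terms are of the Temperley–Lieb height-model type [17].

### A. Geometry

A flag is a triple consisting of a site, a bond at that site, and a plaquette at that bond. Put a vertex at each flag, and join flags that differ in one entry. This tiles the torus with a hexagon around each site, a square around each bond midpoint, and a dodecagon in each plaquette. Joined flags have opposite handedness. Call left-handed flags type 1 and right-handed flags type 2.

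- In each hexagon, add a central vertex of type 3 and join it to the six corners.
- In each square, add an inner vertex next to each side and join it to both ends of that side. Join the four inner vertices in a cycle. An inner vertex has type 3 if the two flags of its side share a site, and type 4 otherwise.
- Leave the dodecagons and the inner four-cycles empty. These are the holes.

The rest of the torus is now triangulated, and every triangle has three different types. The boundary rings of the holes are disjoint, have length 12 or 4, and alternate between two types.

Flags and hexagon centers belong to the molecule at their site. An inner vertex belongs to the owner of the left-handed end of its side. Each molecule owns 13 vertices. The construction has two properties:

(i) A flag or inner vertex, together with all its neighbors, belongs to the two molecules of its bond. A center and its neighbors belong to one molecule.

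(ii) Types, orientation and ownership are invariant under translations and under $\pi$ rotations about bond midpoints.

### B. Hamiltonian and symmetry

Give each vertex $x$ a qudit with basis $|g_x\rangle$, $g_x\in G$. The symmetry $\Lambda_g$ maps every $g_x$ to $gg_x$. Let $\pi_x$ project onto the uniform superposition $|+\rangle$.

The clusters $\ell$ are the rings and the individual centers. For a center, set $K_x=-\pi_x$. For a ring vertex with clockwise and counterclockwise neighbors $x^-$ and $x^+$, set

$$K_x=-\delta(g_{x^-},g_{x^+})\,\pi_x-7\,\delta(g_x,g_{x^+}).$$

Let $H_\ell=\sum_{x\in\ell}K_x$.

On a ring of length $m$, the allowed move changes one variable whose two neighbors agree. All uniform configurations lie in one connected component $\mathcal C$ of these moves: change every vertex of one type, and then every vertex of the other. The lowest energy in $\mathcal C$ is at most $-7m$.

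Every other configuration has at least two unequal adjacent pairs. The energy outside $\mathcal C$ is therefore at least $-7(m-2)-m>-7m$. By the Perron–Frobenius theorem, $H_\ell$ has a unique ground state $|\psi_\ell\rangle$, which is positive on $\mathcal C$ and hence $G$-invariant. There are only three kinds of cluster, so their gaps have a common lower bound $\gamma_0>0$.

Let $\nu$ be a homogeneous 3-cocycle in the given class. Define the diagonal circuit

$$U=\prod_{\text{triangles}}\nu(1,g_x,g_y,g_z)^{\pm1}.$$

Here $x,y,z$ are in order of increasing type, and the sign is $+$ if they run counterclockwise.

Conjugation by $\Lambda_g$ replaces the first argument of $\nu$ by $g$. With $\beta(a,b)=\nu(g,1,a,b)$, the cocycle identity reads

$$\nu(g,a,b,c)=\nu(1,a,b,c)\,\frac{\beta(a,b)\,\beta(b,c)}{\beta(a,c)}.$$

The factors on edges shared by two triangles cancel, leaving

$$\Lambda_gU\Lambda_g^\dagger=U\prod_{\text{rings}}\mathcal B_\ell.$$

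Here $\mathcal B_\ell$ is a product of factors $\beta^{\pm1}$ over the edges of ring $\ell$, with the lower type as first argument. The exponents alternate around the ring.

If the two neighbors of $x$ agree, the two factors at $x$ cancel for every value of $g_x$. Hence $\mathcal B_\ell$ commutes with every $K_x$. It equals one on uniform configurations, and therefore on all of $\mathcal C$. Since $K_x$ also commutes with $\Lambda_g$, each term $UK_xU^\dagger$ is symmetric.

The term $UK_xU^\dagger$ involves only $x$ and its neighbors. By (i), we may assign it to the bond of $x$, sharing the term of a center equally among its three bonds. This defines two-body operators $F_b$ that obey Eq. (5).

The group in (ii) acts freely and transitively on the molecules. We use it to label the 13 qudits of all molecules consistently. The group is also transitive on the bonds of each direction, and it contains a rotation that exchanges the ends of any given bond. Thus $F_b$ depends only on the bond direction and is exchange symmetric, as Eq. (4) requires.

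### C. Identification of the phase

Triangulate each hole by diagonals, and order vertices of equal type arbitrarily. Let $u_\ell$ be the product of the cocycle factors inside hole $\ell$, with $u_\ell=1$ for centers. Then $U_\nu=U\prod_\ell u_\ell$ commutes with $\Lambda_g$, and

$$|\Psi_\nu\rangle=U_\nu|+\cdots+\rangle$$

is the standard state of class $[\nu]$ on a triangulated torus [5].

Under $\Lambda_g$, the operator $u_\ell$ acquires the factor $\mathcal B_\ell^{-1}$, which equals one on the support of $|\psi_\ell\rangle$. Hence $u_\ell^\dagger|\psi_\ell\rangle$ is $G$-invariant. Let $T_\ell$ be a unitary on cluster $\ell$ that maps $|+\cdots+\rangle$ to this vector and acts trivially on the orthogonal complement of their span. It commutes with $\Lambda_g$, and

$$U\bigotimes_\ell|\psi_\ell\rangle=\prod_\ell\big(U_\nu T_\ell U_\nu^\dagger\big)\,|\Psi_\nu\rangle.$$

The gates on the right are symmetric, commute with each other, and have bounded range. The tag pairs are neutral and are removed by symmetric two-site gates. The ground state without the tail therefore lies in the phase $[\nu]$. Together with Theorem 3, this proves Theorem 4. ∎
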